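# A dynamic sample selection model with fixed effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a short-panel sample selection model with a lagged latent outcome, state dependence in participation, and unrestricted fixed effects in both equations. Existing fixed effects estimators for this model match periods on the selection index and converge more slowly than $\sqrt n$. We show that matching is unnecessary when the outcome shock is normal, even if the selection link is unknown and differs across individuals. Four observations identify the outcome equation and, up to scale, the selection equation, including state dependence. We give a $\sqrt n$-consistent, asymptotically normal estimator. In the static model two observations suffice. We also prove two converses. In the static two-period model, $\sqrt n$ estimation is possible only under normality. In the dynamic model, an arbitrarily small departure from normality can rule it out for every fixed panel length.

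## 1 Introduction

Wages are recorded only for people who work, and export prices only for firms that export. In such data both the outcome and the decision to participate tend to persist. A person who earned well last year is likely to work, and to earn well, this year.

This persistence may reflect permanent differences between individuals, which calls for fixed effects in both equations. It may also reflect true dynamics, which calls for lagged dependent variables. Separating the two is hard because participation responds to the shock that moves the outcome. The resulting selection bias is a nonlinear function of a fixed effect, and differencing does not remove it.

We study the *dynamic sample selection model with fixed effects*. For $t=1,\dots,T$,

$$Y_t^*=\alpha+\rho Y_{t-1}^*+X_t\beta+\varepsilon_t,\tag{1}$$

$$D_t=1\{\eta+\phi D_{t-1}+X_t\gamma+\kappa\varepsilon_t\ge V_t\},\tag{2}$$

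$$(\varepsilon_t,V_t)\mid \xi\ \text{ i.i.d. over } t,\text{ with law } N(0,\sigma^2)\otimes F.\tag{3}$$

Here $X=(X_1,\dots,X_T)$ collects row vectors of $K$ regressors, $|\rho|<1$, and $\xi=(X,Y_0^*,D_0,\alpha,\eta,F)$ is the individual's *type*. The distribution function $F$ is continuous and strictly increasing. It is unknown and may differ across individuals. We observe $X$, and $D_t$ and $Y_t=D_tY_t^*$ for $t=0,\dots,T$, for $n$ independent draws from the population. Selection is endogenous, meaning that $\kappa\neq0$.

The fixed effects may depend arbitrarily on the regressors and the initial conditions. The lag in (1) is latent, so it is missing after a period out of the sample. When $F$ is normal, the errors are those of Heckman (1979).

Kyriazidou (1997, 2001) estimates such models by giving weight only to pairs of periods with nearly equal selection indices. Her estimators need no distributional assumptions. When the index varies continuously, however, they converge more slowly than $\sqrt n$, and they require index changes near zero. To our knowledge it has remained open whether $\sqrt n$ estimation is possible with unrestricted fixed effects and fixed $T$, even under joint normality.

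We show that it is possible in model (1)–(3). Because $\varepsilon_t$ is normal, weighting the data by an exponential function of the outcomes is equivalent to shifting the selection indices. If the shifts sum to zero, the weight does not involve $\alpha$. We can therefore make two periods *exchange* their indices instead of searching for periods in which they coincide. The same device identifies state dependence, by aligning two participation histories that have a gap in different periods.

We also show that normality cannot simply be dropped. Some restriction beyond Kyriazidou's is needed for the parametric rate, and with two periods the normal is the only outcome density in (3) that delivers it.

## 2 Related literature in econometrics

Our results combine (i) selection on time-varying unobservables, (ii) unrestricted effects in both equations, and (iii) $\sqrt n$ estimation with fixed $T$.

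The closest papers are Kyriazidou (1997), for the static model, and Kyriazidou (2001), for the dynamic one. They have (i) and (ii). They also require a separate first-step estimator of the selection equation, which we do not.

Wooldridge (1995), Gayle and Viauroux (2007) and Semykina and Wooldridge (2013) obtain (iii) by restricting how the effects depend on observables. Fernández-Val and Vella (2011) leave the effects unrestricted but let $T$ grow. Baltagi et al. (2023) study when estimators that ignore selection remain consistent.

Honoré (1992, 1993), Hu (2002) and Honoré (2024) obtain moment conditions for censored regression with fixed effects, the last under normality. In those models the latent outcome itself determines observability, so there is no second fixed effect.

In dynamic logit models, Honoré and Weidner (2025) removed the matching required by Honoré and Kyriazidou (2000), using the functional differencing approach of Bonhomme (2012). Dano, Honoré and Weidner (2026) obtain such moment conditions by permuting outcomes across periods. Chamberlain (2010) shows that two-period binary choice data permit $\sqrt n$ estimation only under logistic errors. Theorem 5(a) is a counterpart for selection models.

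We use two known techniques. Conditioning on order statistics to remove an unknown factor from a density is due to Kalbfleisch (1978). Liang and Qin (2000) and Chan (2013) apply it across individuals who share a selection mechanism. We apply it within individuals, to a shifted residual. Comparing two histories that contain the same transitions goes back to Chamberlain (1985). Muris, Raposo and Vandoros (2020) align such histories in an ordered logit model by giving each period its own cutoff. In Theorem 3, period-specific index shifts play that role.

## 3 Identification

The scale of (2) is not identified, so we work with $\delta=\gamma/\kappa$ and $\tau=\phi/\kappa$. Put $a_t=X_t\delta$ and $G(w)=F(\eta+\kappa(w-\alpha))$. Given $\xi$, the past and $\varepsilon_t$, the probability that $D_t=1$ is

$$G(\alpha+\varepsilon_t+a_t+\tau D_{t-1}).$$

We first consider individuals who are always observed. Let $C=D_0D_1\cdots D_T$ and $Z=(Y_0,X)$. Conditioning on $Z$ always includes conditioning on $D_0=1$. Reparametrize by

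$$\theta=(\rho,\pi,\lambda),\qquad \pi=\beta-\delta,\qquad \lambda=\delta/\sigma^2,$$

and define $T$-vectors $W(\theta)$ and $\ell(\theta)$ with entries

$$W_t=Y_t-\rho Y_{t-1}-X_t\pi,\qquad \ell_t=X_t\lambda .$$

We omit the argument at the true value. Throughout, $\Pi$ ranges over permutation matrices, $\iota$ is a vector of ones, and $\Delta$ denotes first differences.

**Theorem 1 (Sufficiency).** *Given $(\xi,C=1)$ and the vector $w$ of order statistics of $W$, the probability that $W=\Pi w$ is*

$$\frac{\exp(\ell'\Pi w)}{\sum_{\tilde\Pi}\exp(\ell'\tilde\Pi w)},\tag{4}$$

*which is free of $(\alpha,\eta,F)$. Given $(Z,C=1)$, the density of $W$ is $e^{\ell'w}Q(w)$, where $Q=Q_Z$ is positive, continuous and symmetric in its arguments.*

We say that a candidate $\tilde\theta$ *symmetrizes the data* if, for almost every $Z$, the density of $W(\tilde\theta)$ given $(Z,C=1)$ is $\exp\{\ell(\tilde\theta)'w\}$ times a symmetric function. Two assumptions ensure that only the true value does so.

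**Assumption 1.** *The regressors are bounded, $\sum_{t=2}^TE[D_0\,\Delta X_t'\Delta X_t]$ is nonsingular, and it is known that $\beta_1=0\ne\gamma_1$.*

This is a rank condition together with an exclusion restriction. It allows discrete regressors and time dummies, and $\Delta a_t$ may be bounded away from zero.

**Assumption 2.** *Either (a) $F$ is normal, with the same variance for all individuals; or (b) given almost every $Z$, there is positive probability that $\log F(-v)=o(v^2)$ as $v\to\infty$.*

Case (b) covers logistic, Laplace and Student errors with individual-specific scales. The researcher need not know which case holds.

**Theorem 2 (Identification).** *Let $T=3$ and let Assumptions 1 and 2 hold. Then $\theta$ is the only point of $(-1,1)\times\mathbb R^{2K}$ that symmetrizes the data. Hence $\rho$ is identified, and so are*

$$\sigma^2=-\pi_1/\lambda_1,\qquad \delta=\sigma^2\lambda,\qquad \beta=\pi+\delta.$$

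The theorem holds for every distribution of the fixed effects and initial conditions. In particular, it needs no instrument relevance condition for $\rho$.

Individuals with $C=1$ have $D_{t-1}=1$ throughout, so $\tau$ does not appear in (4). To identify it, take $T=3$ and consider the histories

$$A=\{(D_0,D_1,D_2,D_3)=(1,0,1,1)\},\qquad B=\{(D_0,D_1,D_2,D_3)=(1,1,0,1)\}.$$

Each has one exit, one entry and one stay. The following contrasts are observed on $A$ and on $B$, respectively:

$$R_A=Y_2-\rho^2Y_0-(\rho X_1+X_2)\beta-(1+\rho)(Y_3-\rho Y_2-X_3\beta),$$

$$R_B=Y_3-\rho^2Y_1-(\rho X_2+X_3)\beta-(1+\rho)(Y_1-\rho Y_0-X_1\beta).$$

For a trial value $\tilde\tau$, put

$$s_A=\frac{\tilde\tau+\Delta a_2/\rho}{2+\rho},\qquad s_B=s_A-\frac{\Delta a_2}{\rho},\qquad c=\Delta a_3-\frac{\Delta a_2}{\rho}.$$

With $L(r,s)=\exp\{[sr-(1+\rho+\rho^2)s^2]/\sigma^2\}$, define

$$\psi(\tilde\tau,\theta)=c\,\big[1_A\,L(R_A,s_A)-1_B\,L(R_B,s_B)\big].\tag{5}$$

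**Assumption 3.** *The function $F$ is log-concave, $\rho\ne0$, and $P(D_0=1,\ c\neq0)>0$.*

**Theorem 3 (State dependence).** *Under Assumptions 1 and 3, $E[\psi(\tilde\tau,\theta)]$ has the sign of $\tilde\tau-\tau$, and its derivative at $\tilde\tau=\tau$ is positive. Together with Theorem 2, this identifies $\tau$.*

The ratios of the coefficients $(\gamma,\phi)$ are thus identified. If $\Delta a_2$ is not constant given $D_0=1$, the sign of $\kappa$ is identified as well; this is shown after the proof of Theorem 3.

## 4 Estimation

The conditioning statistic in Theorem 1 depends on $(\rho,\pi)$, so we do not maximize (4). Instead we turn symmetry into a continuum of moment conditions, in the manner of Bierens (1982) and Carrasco and Florens (2000).

For a candidate $\vartheta$, with $W$ and $\ell$ evaluated at $\vartheta$, define

$$m(\vartheta)(u,v)=C\exp\{-\ell'W-|W|^2-Y_0^2+\mathrm i v'Z\}\Big(e^{\mathrm iu'W}-\frac1{T!}\sum_\Pi e^{\mathrm iu'\Pi W}\Big).\tag{6}$$

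We regard $m(\vartheta)$ as an element of the real Hilbert space of complex functions of $(u,v)$ that are square integrable under the standard normal law. Let $M(\vartheta)=E\,m(\vartheta)$, with sample analogue $M_n$. By uniqueness of Fourier transforms, $M(\vartheta)=0$ if and only if $\vartheta$ symmetrizes the data.

Let $\Theta\subset(-1,1)\times\mathbb R^{2K}$ be compact and convex, and let $\mathcal T$ be a compact interval. Assume that they contain $\theta$ and $\tau$ in their interiors. The estimators are

$$\hat\theta\in\arg\min_{\Theta}\|M_n(\vartheta)\|^2,\qquad \hat\tau\in\arg\min_{\mathcal T}\Big|\sum_{i}\psi_i(\tilde\tau,\hat\theta)\Big|.$$

The first criterion is a double sum of Gaussian functions and needs no numerical integration. There is no shrinking bandwidth.

**Theorem 4 (Asymptotic distribution).** *Let $T=3$ and let Assumptions 1 and 2 hold.*

*(a) The derivative $\dot M$ of $M$ at $\theta$ is injective, and*

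$$\sqrt n(\hat\theta-\theta)=n^{-1/2}\sum_i\zeta_i+o_p(1),\qquad \zeta_i=-(\dot M^*\dot M)^{-1}\dot M^*m_i(\theta).$$

*Moreover, $nE|\hat\theta-\theta|^2$ is bounded uniformly over all specifications of (1)–(3) that have parameter in $\Theta$, the same bound on $X$, and an observable law in a small enough total variation neighborhood of the true one.*

*(b) If also Assumption 3 holds and $E(\alpha^4+Y_0^4)<\infty$, then*

$$\sqrt n(\hat\tau-\tau)=-\frac{1}{E\,\partial_\tau\psi}\;n^{-1/2}\sum_i\big(\psi_i+E[\partial_\theta\psi]\,\zeta_i\big)+o_p(1),$$

*with $\psi$ and its derivatives evaluated at $(\tau,\theta)$. The implied estimator of $(\rho,\beta,\sigma^2,\delta,\tau)$ is $\sqrt n$-consistent and asymptotically normal.*

A static outcome equation requires fewer periods.

**Corollary 1.** *Suppose that $\rho=0$ is imposed and $T=2$. Set $C=D_1D_2$ and $Z=(D_0,X)$, and delete $Y_0^2$ from (6). Append $D_{t-1}$ to $X_t$, so that the two appended values are $D_0$ and $1$ when $C=1$. Let Assumptions 1 and 2 hold for these regressors, without the restriction to $D_0=1$. Then Theorems 1, 2 and 4(a) hold for $(\beta,\sigma^2,\delta,\tau)$.*

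If $\phi\ne0$, lagged participation can serve as the excluded regressor. If $\phi=0$ is also imposed, period 0 is not needed, and two observations give $\sqrt n$ estimation of the static model.

**Remark 1.** Under a hypothesized value of $\theta$, the orderings of $W_i$ are conditionally independent across individuals, with the known probabilities (4). Resampling them gives tests with exact finite-sample size, without Assumptions 1–3.

## 5 The role of normality

We now replace the normal law in (3) by a *known* density $f$, and set $\kappa=1$.

Call a coefficient *$\sqrt n$-estimable near* a given specification if some estimator is $\sqrt n$-consistent uniformly over a neighborhood of it. A neighborhood consists of all specifications with the same $f$ and the same bound on $X$ whose coefficients are close to the given ones, and whose observable law is close in total variation. Theorem 4(a) establishes this property for $(\rho,\beta,\delta)$ under normality.

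**Theorem 5 (Impossibility).** *Consider a specification with bounded regressors, $E(\alpha^2+Y_0^{*2})<\infty$, and a common normal or logistic $F$. Suppose that $a_t-a_s$ has no atoms for $s\ne t$.*

*(a) Let $T=2$, with $\rho=\phi=0$ imposed. Let $f$ be positive and continuously differentiable, with finite Fisher information. If $f$ is not normal, no unknown coordinate of $(\beta,\delta)$ is $\sqrt n$-estimable near this specification.*

*(b) Let $T$ be arbitrary and $\phi\ne0$. Let $f(x)\propto\exp(-x^2/2\sigma^2-\nu x^4)$ for some $\nu>0$. Then no unknown coordinate of $(\rho,\beta,\delta,\tau)$ is $\sqrt n$-estimable near this specification.*

*Both statements hold even if all other coefficients are known.*

Under Assumption 1, part (a) and Corollary 1 show that the static two-period model is $\sqrt n$-estimable if and only if $f$ is normal.

In part (b), $\nu$ may be arbitrarily small. Every specification used in the proof has errors that are i.i.d. over time given the individual's type, which is the property behind Kyriazidou's differencing. That property alone therefore cannot deliver the parametric rate at any fixed panel length.

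## 6 Conclusion

The dynamic sample selection model can be estimated at the parametric rate from four observations, with unrestricted fixed effects and an unknown, individual-specific link. The result rests on normality of the outcome shock, and Theorem 5 shows that it fails without a restriction of this kind.

Our results do not cover predetermined regressors, or a lagged outcome in the selection equation. The asymptotic distributions are derived at a fixed $\kappa\neq0$ and, for $\hat\tau$, at a fixed $\rho\ne0$. We do not claim that the estimator is efficient.

## Appendix: Proofs

### Proof of Theorem 1

Write $\varphi_\sigma$ for the $N(0,\sigma^2)$ density. When $C=1$ we have $W_t=\alpha+a_t+\varepsilon_t$. Given $\xi$ with $D_0=1$, the sub-density of $W$ on $\{C=1\}$ is

$$\prod_t\varphi_\sigma(w_t-\alpha-a_t)\,G(w_t+\tau).\tag{7}$$

Expanding the square shows that (7) equals a constant depending on $\xi$, times

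$$e^{\ell'w}\prod_t\varphi_\sigma(w_t-\alpha)\,G(w_t+\tau).$$

The product is symmetric in $w$, which gives (4). Averaging (7) over $\xi$ given $Z$ gives the second statement. Continuity follows by bounded convergence. ∎

### A lemma on the selected density

Fix $t\ge2$. Given $\xi$ and before selection, $\Delta W_t$ is $N(\Delta a_t,2\sigma^2)$. It is independent of the normal variable $\bar W=\tau+(W_t+W_{t-1})/2$. Given $(Z,C=1)$, the density of $\Delta W_t$ is therefore proportional to $e^{\Delta\ell_tx/2}q(x)$, where

$$q(x)=e^{-x^2/4\sigma^2}k(x),\qquad k(x)=E\big[\omega\,G(\bar W+x/2)\,G(\bar W-x/2)\mid Z\big].$$

Here $\omega=\omega(\xi)\in(0,1]$ is the probability of selection in the remaining periods. The function $k$ is positive, continuous and even, and it vanishes at infinity.

**Lemma 1.** *Under Assumption 2, for almost every $Z$ there are no $d\ne0$ and $u$ such that*

$$k(x+d)=e^{ux}k(x-d)\quad\text{for all }x.\tag{8}$$

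*In particular, $k$ is not proportional to $e^{-rx^2}$ for any $r$.*

*Proof.* Suppose that (8) holds.

*Case (b).* With $r=-u/(4d)$, the function $e^{rx^2}k(x)$ has period $2|d|$, so it is bounded and bounded away from zero. Since $k$ vanishes at infinity, $r>0$. On an event of positive probability, one factor $G$ tends to one as $x\to\infty$, and the other is $e^{-o(x^2)}$. Fatou's lemma gives $e^{rx^2}k(x)\to\infty$, a contradiction.

*Case (a).* Here $G(w)=\Phi(\pm(w-w_0)/s)$, with $s$ common and $w_0$ depending on $\xi$. Let $N_1,N_2$ be independent $N(0,s^2)$ variables. Put $U=N_1-N_2$ and $R=\pm2(\bar W-w_0)-N_1-N_2$. Then $U$ is independent of $(R,\xi)$, and

$$k(x)=E[\omega\,1\{|x-U|\le R\}\mid Z]=E\,H(x-U),\qquad H(y)=E[\omega\,1\{R\ge|y|\}\mid Z].$$

Given $\xi$, the variable $R$ is normal with a fixed variance. Its $\omega$-weighted density is thus positive and continuous. Hence $H$ is continuous, and is differentiable at $y$ if and only if $y\ne0$.

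Put $v=2s^2$ and $J(y)=H(y)e^{-y^2/2v}$. Then $k(x)\propto e^{-x^2/2v}\int e^{xy/v}J(y)\,dy$. By uniqueness of two-sided Laplace transforms, (8) implies

$$e^{dy/v}J(y)=e^{-d(y-y_0)/v}J(y-y_0),\qquad y_0=uv+2d.$$

The left side fails to be differentiable only at $0$, and the right side only at $y_0$. So $y_0=0$, and then $d=0$, a contradiction.

Finally, $e^{-rx^2}$ satisfies (8) with $u=-4rd$. ∎

### Proof of Theorem 2

Let $\tilde\theta$ symmetrize the data. Write $\tilde W=W(\tilde\theta)$ and $\tilde\ell=\ell(\tilde\theta)$, and condition on $(Z,C=1)$.

*Step 1: $\tilde\rho=\rho$.* Suppose that $r=\tilde\rho-\rho\ne0$. Up to an additive function of $Z$, we have $(Y_0,Y_1,Y_2)'=SW$ and $\tilde W=NW$, where

$$S=\begin{pmatrix}0&0&0\\1&0&0\\ \rho&1&0\end{pmatrix},\qquad N=I-rS.$$

We first show that all exponential moments are finite. The set of $u$ with $Ee^{u'\tilde W}<\infty$ is convex. It contains the plane $\{u:u'N\iota=0\}$, because there $u'\tilde W$ is free of $\alpha$ and is normal before selection. Since $\tilde\theta$ symmetrizes the data, the set is invariant under $u\mapsto\Pi(u+\tilde\ell)-\tilde\ell$.

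The vector $N\iota=(1,\,1-r,\,1-r-r\rho)'$ is not proportional to $\iota$, so a cyclic permutation moves its span. The set therefore contains two nonparallel planes, and by convexity it is $\mathbb R^3$.

Now tilt the law by $\exp\{(s\iota-\ell)'W\}$, for a scalar $s$. Under the tilted law $W$ is exchangeable, with covariance $v_1I+v_2\iota\iota'$ and $v_1>0$. The density of $\tilde W$ becomes $e^{u'w}$ times a symmetric function, with $u=(N')^{-1}(s\iota-\ell)+\tilde\ell$.

The last two entries of $(N')^{-1}\iota$ are $1+r$ and $1$, so we can choose $s$ with $u_2=u_3$. The tilted law of $\tilde W$ is then invariant under exchanging $\tilde W_2$ and $\tilde W_3$. Equating their covariances with $\tilde W_1$, and then their variances, gives

$$v_2\rho=v_1(1-\rho),\qquad v_1r\rho^2=v_2\rho\,(2-2r-r\rho).$$

Substituting the first equation into the second gives $r(2-\rho)=2(1-\rho)$. Since $\rho<1$, it follows that $\tilde\rho>\rho$.

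Once the exponential moments are known to be finite, this argument uses only that both values symmetrize the data. Reversing their roles gives $\rho>\tilde\rho$, a contradiction.

*Step 2: the other coefficients.* Now $\Delta\tilde W_t=\Delta W_t-d$, with $d=\Delta X_t(\tilde\pi-\pi)$. The density of $\Delta\tilde W_t$ is $e^{\Delta\tilde\ell_tx/2}$ times an even function. Hence

$$q(x+d)\,e^{(\Delta\ell_t-\Delta\tilde\ell_t)x}=q(x-d).$$

This is an identity of the form (8), so $d=0$, and then $\Delta\ell_t=\Delta\tilde\ell_t$. Since $P(C=1\mid Z)>0$, these equalities hold almost surely on $\{D_0=1\}$. The rank condition gives $\tilde\pi=\pi$ and $\tilde\lambda=\lambda$.

Finally, $\beta_1=0$ gives $\pi_1=-\delta_1=-\sigma^2\lambda_1$, and $\lambda_1\ne0$. ∎

### Proof of Theorem 3

Condition on $\xi$ with $D_0=1$, and let $g(v)=E[G(\alpha+\varepsilon_t+v)\mid\xi]$. By Prékopa (1973), the convolution of log-concave functions is log-concave, so $g$ is log-concave. It is also analytic, with limits $0$ and $1$ at the two ends of the line.

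If $(\log g)'$ were constant on an interval, it would be constant everywhere, which these limits exclude. So $(\log g)'$ is strictly decreasing. It follows that

$$\mathcal K(z,x)=g(z+x/2)\,g(z-x/2)$$

is even in $x$, with $\partial_x\mathcal K<0$ for $x>0$.

By (1), $R_A=\rho\varepsilon_1+\varepsilon_2-(1+\rho)\varepsilon_3$ and $R_B=-(1+\rho)\varepsilon_1+\rho\varepsilon_2+\varepsilon_3$. Therefore $L(R_A,s_A)$ is the likelihood ratio that shifts the mean of $\varepsilon$ to $s_A(\rho,1,-1-\rho)$. Likewise, $L(R_B,s_B)$ shifts it to $s_B(-1-\rho,\rho,1)$. Thus

$$E[1_AL(R_A,s_A)\mid\xi]=\{1-g(a_1+\tau+\rho s_A)\}\;g(a_2+s_A)\;g(a_3+\tau-(1+\rho)s_A),$$

$$E[1_BL(R_B,s_B)\mid\xi]=g(a_1+\tau-(1+\rho)s_B)\;\{1-g(a_2+\tau+\rho s_B)\}\;g(a_3+s_B).\tag{9}$$

Since $\rho(s_A-s_B)=\Delta a_2$, the two factors in braces are equal. The two remaining arguments of $g$ have the same average $z$ in both lines. Their difference, period 3 minus the earlier period, is $c+(\tau-\tilde\tau)$ in the first line and $c-(\tau-\tilde\tau)$ in the second. Hence

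$$E[\psi\mid\xi]=c\,\{1-g(a_1+\tau+\rho s_A)\}\,\big[\mathcal K(z,c+\tau-\tilde\tau)-\mathcal K(z,c-\tau+\tilde\tau)\big].$$

For $c\ne0$ this has the sign of $\tilde\tau-\tau$. Its derivative at $\tilde\tau=\tau$ is $-2c\{1-g\}\,\partial_x\mathcal K(z,c)>0$.

For $\tilde\tau$ in a compact set, $\psi$ and its derivative are bounded by an integrable function of $\varepsilon$. We may therefore average over $\xi$ and differentiate under the expectation. ∎

*The sign of $\kappa$.* The formulas in (9) hold for any shifts that are functions of $X$. Choose

$$s_A=\frac{(1+\rho)\tau}{1+\rho+\rho^2},\qquad s_B=\frac{-\rho\tau}{1+\rho+\rho^2}.$$

The two lines then have the same three arguments $v_1,v_2,v_3$, period by period, and their difference is $g(v_3)\{g(v_2)-g(v_1)\}$. The function $g$ is strictly monotone in the direction of $\kappa$, and $v_2-v_1$ equals $\Delta a_2$ plus a constant. If $\Delta a_2$ is not constant, then $E[(v_2-v_1)(1_AL-1_BL)]$ has the sign of $\kappa$.

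### Proof of Theorem 4

The outcomes $(Y_1,Y_2,Y_3)$ are affine in $(W(\vartheta),Z)$, with coefficients that are bounded on compact sets of $\vartheta$. Because of the Gaussian factor in (6), the norms of $m(\vartheta)$ and of each of its derivatives are bounded uniformly over the data and over such sets.

*Step 1: $\dot M$ is injective.* Suppose that $\dot M$ annihilates $(\dot\rho,\dot\pi,\dot\lambda)$. In this direction, $W$ has derivative $-(\dot\rho SW+b)$, where $b$ is a function of $Z$. If $\dot\rho=0$, then $b_t=X_t\dot\pi$.

Differentiate the expectation of (6), integrate by parts using $\operatorname{tr}S=0$, and invert the Fourier transforms. For almost every $Z$, the generalized function

$$\mathcal A=(\dot\rho Sw+b)'\nabla Q+(j'w+j_0)Q$$

is then symmetric in $w$. Here $j=\dot\rho S'\ell-(X_t\dot\lambda)_t$ and $j_0=\ell'b$. For any orthogonal matrix $O$ that leaves $Q$ invariant,

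$$\mathcal A\circ O=(\dot\rho\,O'SOw+O'b)'\nabla Q+(j'Ow+j_0)Q.\tag{10}$$

Suppose that $\dot\rho\ne0$. Sum (10) over the six permutation matrices, weighted by their signs. The left side sums to zero, and so do $\sum\operatorname{sgn}(\Pi)$ and $\sum\operatorname{sgn}(\Pi)\Pi$. Also

$$\sum_\Pi\operatorname{sgn}(\Pi)\,\Pi'S\Pi=(2-\rho)\Omega,\qquad \Omega=\begin{pmatrix}0&-1&1\\1&0&-1\\-1&1&0\end{pmatrix}.$$

Hence $(\Omega w)'\nabla Q=0$. This says that $Q$ is invariant under every rotation $O_x$ through an angle $x$ about the axis $\iota$.

By (10), $x\mapsto\mathcal A\circ O_x$ is a trigonometric polynomial of degree at most two. It has period $2\pi/3$, because cyclic permutations are rotations through multiples of that angle. It is therefore constant.

Its second harmonic, evaluated at $x=0$, is $\dot\rho\,(S_2w)'\nabla Q$. Here $S_2$ is the symmetric trace-free part of the compression of $S$ to $\iota^\perp$. We have $S_2\neq0$, because $w'Sw/|w|^2$ equals $-1/2$ at $(1,-1,0)'$ and $-\rho/2$ at $(1,0,-1)'$.

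Thus $Q$ is invariant under the flow generated by $S_2$. It is then a positive constant along the ray of an eigenvector in $\iota^\perp$ with positive eigenvalue. But (7) shows that $Q$ tends to zero along every ray in $\iota^\perp$. This contradiction gives $\dot\rho=0$.

Now subtract from $\mathcal A$ its image under the exchange of periods $t-1$ and $t$. With $x=w_t-w_{t-1}$, and with $w_t+w_{t-1}$ and the remaining coordinate held fixed, we get

$$2(\Delta X_t\dot\pi)\,\partial_xQ=(\Delta X_t\dot\lambda)\,xQ.$$

If $\Delta X_t\dot\pi\ne0$, then $Q$ is a fixed Gaussian function of $x$ times a function of the other coordinates. Integrating those out makes $k$ proportional to $e^{-rx^2}$ for some $r$, contrary to Lemma 1. So $\Delta X_t\dot\pi=0$, and then $\Delta X_t\dot\lambda=0$. The rank condition gives $\dot\pi=\dot\lambda=0$.

*Step 2: part (a).* Let $\mathsf P$ be the observable law of a nearby specification, with parameter $\theta_{\mathsf P}\in\Theta$ and moment function $M_{\mathsf P}$. By boundedness, $M_{\mathsf P}$ is close to $M$ in $C^1(\Theta)$.

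By Step 1, there are a ball $\mathcal U$ around $\theta$ and a constant $c_1>0$ such that

$$\|M_{\mathsf P}(\vartheta)-M_{\mathsf P}(\vartheta')\|\ge c_1|\vartheta-\vartheta'|\quad\text{on }\mathcal U$$

for all such $\mathsf P$. By Theorem 2 and compactness, $\|M_{\mathsf P}\|$ is uniformly bounded away from zero off $\mathcal U$. Since $M_{\mathsf P}(\theta_{\mathsf P})=0$, it follows that $\|M_{\mathsf P}(\vartheta)\|\ge c_2|\vartheta-\theta_{\mathsf P}|$ on $\Theta$, for some $c_2>0$. By the definition of $\hat\theta$,

$$c_2|\hat\theta-\theta_{\mathsf P}|\le2\sup_\Theta\|M_n-M_{\mathsf P}\|.$$

Apply the Sobolev inequality on a ball containing $\Theta$, coordinate by coordinate in an orthonormal basis. It bounds the squared supremum by a constant times the integrated squared norms of finitely many derivatives of $M_n-M_{\mathsf P}$. Each has expectation $O(1/n)$, uniformly in $\mathsf P$. This proves the risk bound.

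The same argument gives uniform convergence of $\dot M_n$. Expanding the first-order condition $\dot M_n(\hat\theta)^*M_n(\hat\theta)=0$ around $\theta$ gives the linear representation.

*Step 3: part (b).* Put $\bar Y_i=1+D_{i0}\sum_t|Y_{it}|$. It has a finite fourth moment, so $\max_i\bar Y_i=o_p(\sqrt n)$.

Replacing $\theta$ by any $\vartheta$ with $|\vartheta-\theta|\le|\hat\theta-\theta|$ therefore changes $R_A$ on $A$, and $R_B$ on $B$, by $o_p(1)$ uniformly in $i$. With probability tending to one, $\psi_i$ and its first two derivatives are then bounded, over these $\vartheta$ and over $\mathcal T$, by

$$c_3\bar Y_i^2\exp\Big(c_3\sum_t|\varepsilon_{it}|\Big)$$

for a constant $c_3$. This bound is integrable.

Hence $n^{-1}\sum_i\psi_i(\cdot,\hat\theta)$ converges uniformly to $E\psi(\cdot,\theta)$. By Theorem 3, it has a zero with probability tending to one, and $\hat\tau$ is consistent. A Taylor expansion around $(\tau,\theta)$ gives the stated representation. The central limit theorem and the delta method complete the proof. ∎

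### Proof of Corollary 1

On $\{D_1D_2=1\}$ the augmented regressors are functions of $Z$. Formula (7) holds with $\tau D_{t-1}$ absorbed in $a_t$, and with $G(w_t)$ in place of $G(w_t+\tau)$. Lemma 1 holds with $\omega=1$. In the proofs of Theorems 2 and 4(a), a third period was used only to show $\tilde\rho=\rho$ and $\dot\rho=0$. Both now hold by assumption. ∎

### Proof of Theorem 5

Let $\Lambda$ be the logistic distribution function. Let $\mathcal X$ be the rational linear span of the rational translates and dilates of one smooth, nonnegative bump function. A locally integrable function that is orthogonal to all products $\prod_t\chi_t(w_t)$ with $\chi_t\in\mathcal X$ vanishes almost everywhere.

Let $\mathcal G$ be the countable set of functions $G=\Lambda+\chi$, with $\chi\in\mathcal X$, that are strictly increasing log-concave distribution functions and satisfy $G'\le2G(1-G)$. For each $\chi\in\mathcal X$, we have $\Lambda+r\chi\in\mathcal G$ for all small rational $r$. Each pair $(\alpha,G)$ defines a type through $\eta=\alpha$ and $F=G$.

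*Step 1: there are no moment conditions.* We claim that the following holds for almost every $(X,Y_0^*,D_0)$. If a function $\mu$ of the observed data is integrable with mean zero under every $(\alpha,G)\in\mathbb Q\times\mathcal G$, then $\mu=0$ almost surely.

The observed data are a function of the participation history $d\in\{0,1\}^T$ and of $e=\alpha\iota+\varepsilon$. Write $\mu_d(e)$ for the value of $\mu$. Put $a^d_t=a_t+\tau d_{t-1}$, with $d_0=D_0$.

Under $G=\Lambda+r\chi$, the mean of $\mu$ is a polynomial in $r$. Its coefficients are finite because $|\chi|$ is bounded by a multiple of $\min(\Lambda,1-\Lambda)$. The polynomial vanishes at all small rational $r$, so its coefficient on $r^T$ is zero. Polarizing this identity in $\chi$ gives

$$\sum_\Pi\sum_d(-1)^{d_1+\dots+d_T}\,\mu_d(\Pi w-a^d)\prod_tf\big((\Pi w-a^d)_t-\alpha\big)=0\tag{11}$$

for almost every $w$. This holds for all rational $\alpha$, and by continuity for all real $\alpha$.

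*Case (b).* Almost surely, $a_s-a_t\notin\{0,\tau,-\tau\}$ for all $s\neq t$. Since $\tau\ne0$, the vectors $\Pi'a^d$ are then distinct across the values of $(\Pi,d_1,\dots,d_{T-1})$.

Each product in (11) is the exponential of a polynomial in $\alpha$. The coefficient on $\alpha^2$ in that polynomial is

$$-T/2\sigma^2-6\nu|w-\Pi'a^d|^2 .$$

For almost every $w$, these coefficients are distinct across $(\Pi,d_1,\dots,d_{T-1})$. Exponentials of polynomials with nonconstant differences are linearly independent. Hence

$$\mu_{(d_1,\dots,d_{T-1},1)}=\mu_{(d_1,\dots,d_{T-1},0)}\quad\text{almost everywhere.}$$

The right side does not involve $e_T$. So $\mu$ depends only on $X$ and the observations up to period $T-1$. By induction on $T$, it is constant given $(X,Y_0^*,D_0)$, and hence zero.

*Case (a).* The set of $b$ for which $\log f(\cdot+b)-\log f$ is affine is a closed subgroup of $\mathbb R$. If it were $\mathbb R$, then $(\log f)'$ would be affine and $f$ would be normal. It is therefore countable. Consequently,

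$$\Gamma(y)=\log f(y-a_1)-\log f(y-a_2)$$

is almost surely not affine. Write

$$\mu=\mu_{00}+D_1n_1(e_1)+D_2n_2(e_2)+D_1D_2\,n_{12}(e_1,e_2).$$

Suppose that $n_{12}\neq0$ on a set of positive measure. Then (11) makes $\Gamma(w_1-\alpha)-\Gamma(w_2-\alpha)$ constant in $\alpha$, for a set of $w$ of positive measure. The closed subgroup of $x$ for which $\Gamma(\cdot+x)-\Gamma$ is constant is then uncountable, so it equals $\mathbb R$. This makes $\Gamma$ affine, a contradiction. Hence $n_{12}=0$.

The coefficient on $r$ now gives, for almost every $w$ and all $\alpha$,

$$n_1(w-a_1)f(w-a_1-\alpha)+n_2(w-a_2)f(w-a_2-\alpha)=0.$$

Since $\Gamma$ is not constant, $n_1=n_2=0$. Finally $\mu_{00}=0$. This proves the claim in both cases.

*Step 2: nuisance scores are dense.* Modify the given specification as follows. With a small probability, keep $(X,Y_0^*,D_0)$ and replace $(\alpha,G)$ by an independent draw. Let this draw have an atom at every point of $\mathbb Q\times\mathcal G$, and let its first coordinate have a finite second moment. The modified specification lies in any prescribed neighborhood of the original one, and we work under it from now on.

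Let $\mathcal O$ denote the observed data. Suppose that $\mu\in L^2(\mathcal O)$ is orthogonal to $E[h(\xi)\mid\mathcal O]$ for every bounded $h$. Then $E[\mu\mid\xi]=0$, and Step 1 gives $\mu=0$. So these conditional expectations are dense in $L^2(\mathcal O)$.

*Step 3: a two-point bound.* Move one coefficient by $s$, and multiply the law of $\xi$ by $1+sh$, where $h$ is bounded and has mean zero. We use two standard facts.

- A model is differentiable in quadratic mean if its root density is continuously differentiable in $s$ and its Fisher information is finite and continuous (van der Vaart, 1998, Lemma 7.6).
- This property passes to any measurable function of the data, and the new score is the conditional expectation of the old one (Bickel et al., 1993, Proposition A.5.5).

The first fact applies to the complete data $(\xi,Y^*,D)$. Indeed, $f$ has finite information, $G'^2/\{G(1-G)\}$ is uniformly bounded over the types used, and $X$ is bounded. In case (b), the lagged outcomes also have finite second moments, locally uniformly in the coefficients.

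The observed score is therefore $E[\dot l+h\mid\mathcal O]$, where $\dot l$ is the complete-data score for the coefficient. Fix any $s_0>0$. By Step 2, we can choose $h$ so that this score has norm at most $1/s_0$. Centering $h$ does not increase that norm.

The observable densities at $s=0$ and $s=s_0/\sqrt n$ then satisfy

$$\limsup_n\; n\int\big(\sqrt{p_{s_0/\sqrt n}}-\sqrt{p_0}\big)^2\le\tfrac14 .$$

The laws of the two samples are thus within total variation distance $1/2+o(1)$. Under one of them, any estimator has an error of at least $s_0/(2\sqrt n)$ with probability at least $1/4-o(1)$. Since $s_0$ is arbitrary, the coefficient is not $\sqrt n$-estimable. ∎
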